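# An elementary proof of Weist's theorem on Kronecker tree modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weist proved that every positive root of the $m$-Kronecker quiver is the dimension vector of an indecomposable tree module, and that outside an explicit set of roots this module can be chosen stable. We give a short, self-contained proof of both statements over any field. The key observation is that if one matrix of a tree module is an identity block, then its reflection is again a tree module with an identity block. This is checked by counting the entries of a block matrix. It replaces both covering theory and the theorem that exceptional modules are tree modules.

## 1. Introduction

Fix a field $F$ and an integer $m\ge 3$. A *module* $X=(V,W;X_1,\dots,X_m)$ consists of finite-dimensional vector spaces $V,W$ and linear maps $X_i\colon V\to W$. Its *dimension* is $(d,e)=(\dim V,\dim W)$. A *submodule* is a pair of subspaces $(U,Z)$ with $X_iU\subseteq Z$ for all $i$. A nonzero module is *stable* if
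$$e\dim U<d\dim Z\qquad\text{for every nonzero proper submodule }(U,Z).$$
This is stability for the slope $d/(d+e)$. A stable module is indecomposable, since the inequalities for two complementary summands would add up to $ed<de$.

Given bases of $V$ and $W$, the *coefficient quiver* has the basis vectors as vertices and one edge for each nonzero entry of each matrix $X_i$. A *tree module* is an indecomposable module whose coefficient quiver is a tree for some choice of bases. Every coefficient quiver of an indecomposable module is connected. So an indecomposable module is a tree module exactly when, in some bases, its matrices have $d+e-1$ nonzero entries in total.

Put
$$q(d,e)=d^2+e^2-mde,\qquad r(d,e)=(e,\,me-d).$$
Then $q\circ r=q$. The *positive roots* are the nonzero pairs of nonnegative integers with $q\le 1$, and the *imaginary* ones are those with $q\le 0$ (see [K], [R2]).

**Theorem.** *Let $(d,e)$ be a positive root.*

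1. *There is a tree module of dimension $(d,e)$. If the root is imaginary, there are at least $m$ pairwise non-isomorphic ones.*
2. *These modules can be chosen stable, provided that neither $(d,e)$ nor $(e,d)$ equals $r^l(n,kn)$ for integers $l\ge0$, $n\ge2$ and $1\le k\le m-2$.*

This contains the main theorem of Weist [W1, §3.3 of the arXiv version], which is stated over $\mathbb C$. There "dimension vector" means "root", and the exceptions $r^l(n,kn)$ must be read up to interchanging $d$ and $e$; see the final remark.

### Previous proofs

Fahr [F] constructed tree modules for $m=3$ and $d<e<2d$. Weist [W1] treated all roots. He uses torus localization in moduli spaces and gluing constructions for stable quivers, and then applies reflection functors on the universal cover. To see that the reflected modules are trees, he invokes Ringel's theorem that exceptional modules are tree modules [R1]. He later constructed tree modules for the Schur roots of other quivers [W2].

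The simplest previous proof of part 1 that I know is Ringel's [R2]. He constructs thin modules on the universal cover, moves them by the Coxeter functor, applies [R1], and pushes down. The argument is short, but it rests on covering theory and on [R1]. Both the original proof of [R1] and the new one in [R2] use Schofield induction. For the real roots, explicit tree bases are given in [R1] and [R3]. Stability is not treated in [R2], and the only proof of part 2 that I know is Weist's.

### What is new

The contribution is the proof, which uses only linear algebra and elementary facts about finite trees.

- **Part 1.** Lemma 1 exhibits a class of tree modules that is closed under reflection, by an explicit formula. Universal covers, Ext groups, exceptional modules and Schofield induction are no longer needed.
- **Part 2.** One splicing step (Lemma 4) and one leading-term argument (Lemma 5) replace localization, the arithmetic gluing conditions and the analysis of "simple quivers" in [W1].

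Several ingredients are known, and I prove each of them in the form needed. The reflection functor is due to Bernstein, Gelfand and Ponomarev [BGP], and its compatibility with stability is used in [W1]. The modules of Lemma 3 are those of [R2] in matrix form, and the idea of permuting the arrows is also in [R2]. Lemma 4 uses the classical north-west corner rule and pivot step for transportation problems. Without its degree bounds, which are essential here, that lemma follows from Etkind and Lev [EL, Theorem 1.2]. Certifying stability by positive edge weights is standard for thin representations [H].

### Reduction to $d\le e$

Transposing all matrices interchanges $d$ and $e$. It preserves tree modules and non-isomorphism. It also preserves stability: the submodules of the transpose are the pairs $(Z^\perp,U^\perp)$, and $d(e-\dim Z)<e(d-\dim U)$ is equivalent to $e\dim U<d\dim Z$. So it suffices to prove the theorem for $d\le e$.

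## 2. Tree modules for all roots

Call a tree module *pivoted* if it has bases in which there are $d+e-1$ nonzero entries and, at the same time, one of the matrices $X_i$ equals $\binom{I_d}{0}$. The simple module of dimension $(0,1)$ is pivoted, its matrices being empty. It is also stable.

For a pivoted tree module $X$, the map
$$\phi\colon V\to W^m,\qquad v\mapsto(X_1v,\dots,X_mv)$$
is injective. Define the *reflection*
$$RX=(W,\ W^m/\phi V;\ Y_1,\dots,Y_m),$$
where $Y_i$ is the inclusion of the $i$-th summand of $W^m$ followed by the quotient map. Its dimension is $r(d,e)$.

**Lemma 1.** *If $X$ is a pivoted tree module, then so is $RX$. Non-isomorphic pivoted tree modules have non-isomorphic reflections.*

*Proof.* Let $X'$ be a second pivoted tree module. A morphism $X\to X'$ and a morphism $RX\to RX'$ amount to the same thing, namely a linear map $g\colon W\to W'$ with $g^{\oplus m}(\phi V)\subseteq\phi'V'$. In the first case, the other component of the morphism is the map induced on these subspaces. In the second case, it is the map induced on the quotients. This identification respects composition. Hence $RX\cong RX'$ implies $X\cong X'$. Also $\operatorname{End}RX\cong\operatorname{End}X$, so $RX$ is indecomposable.

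It remains to find bases. By symmetry, assume $X_m=\binom{I_d}{0}$. Identify $V$ with its image under $X_m$, and write $W=V\oplus C$, where $C$ is spanned by the other $e-d$ basis vectors. The surjection
$$W^m\to W^{m-1}\oplus C,\qquad (w_1,\dots,w_{m-1},\,v+c)\mapsto(w_1-X_1v,\ \dots,\ w_{m-1}-X_{m-1}v,\ c)$$
has kernel $\phi V$. In these coordinates on the quotient, $Y_1,\dots,Y_{m-1}$ are the inclusions of the $m-1$ copies of $W$, and
$$Y_m=\begin{pmatrix}-X_1&0\\ \vdots&\vdots\\ -X_{m-1}&0\\ 0&I_{e-d}\end{pmatrix}.$$
The matrices $X_1,\dots,X_{m-1}$ have $(d+e-1)-d=e-1$ nonzero entries in total. So the number of nonzero entries of $Y_1,\dots,Y_m$ is
$$(m-1)e+(e-1)+(e-d)=e+(me-d)-1,$$
as required for a tree module. Finally, $Y_1=\binom{I_e}{0}$. ∎

Call a pair of integers $(d,e)$ *reduced* if $1\le d\le e<(m-1)d$.

**Lemma 2.** *Every positive root $(d,e)$ with $d\le e$ equals $r^l(a,b)$ for some $l\ge0$, where $(a,b)$ is reduced or equals $(0,1)$. If the root is imaginary, then $(a,b)$ is reduced.*

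*Proof.* Use induction on $d+e$. If $d=0$, then $e=1$. So suppose that $d\ge1$ and that $(d,e)$ is not reduced, that is, $e\ge(m-1)d$. Put $c=md-e$. Then $c\le d<e$. Since $d^2-ce=q(d,e)\le1$, we also have $c\ge0$. Thus $(d,e)=r(c,d)$, and $(c,d)$ is a smaller positive root to which induction applies. The last assertion holds because $q(0,1)=1$. ∎

**Lemma 3.** *Every reduced pair $(d,e)$ is the dimension of a pivoted tree module in which the images of the $X_i$ span $W$.*

*Proof.* Write $e-d=a_2+\dots+a_{m-1}$ with $0\le a_i\le d$. Put
$$V=F^d,\qquad W=V\oplus F^{a_2}\oplus\dots\oplus F^{a_{m-1}}.$$
Let $X_m$ and $X_1$ map $V$ into the first summand, by the identity and by a nilpotent Jordan block $J$ of size $d$ respectively. For $1<i<m$, let $X_i$ map $V$ onto the summand $F^{a_i}$ by projection to the first $a_i$ coordinates. There are $d+(d-1)+(e-d)=d+e-1$ nonzero entries.

The images span $W$, so an endomorphism is determined by its component on $V$. Compatibility with $X_m$ and $X_1$ forces that component to commute with $J$. Hence the endomorphism ring embeds in $F[J]\cong F[t]/(t^d)$, whose only idempotents are $0$ and $1$. The module is therefore indecomposable. ∎

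**Proof of part 1.** Write $(d,e)=r^l(a,b)$ as in Lemma 2. Let $X$ be any pivoted tree module of dimension $(a,b)$; the simple module or Lemma 3 provides one. By Lemma 1, $R^lX$ is a tree module of dimension $(d,e)$.

Suppose the root is imaginary, so that $(a,b)$ is reduced. One of the maps $X_i$ is injective. Not all of them are, because together they have only $a+b-1<ma$ nonzero entries. The set $\{i: X_i\text{ is injective}\}$ is thus an isomorphism invariant of some size $j$ with $0<j<m$. Permuting the maps $X_i$ gives at least $\binom mj\ge m$ non-isomorphic pivoted tree modules. By Lemma 1, they remain non-isomorphic after applying $R^l$. ∎

## 3. Stability

In Lemmas 4 and 5, let $(d,e)$ be a reduced pair such that $\lambda=e/d$ is not an integer. Thus $1<\lambda<m-1$. We call the two vertex classes of a bipartite tree *sources* and *sinks*.

**Lemma 4.** *There is a bipartite tree with $d$ sources, each of degree at most $m$, and $e$ sinks, each of degree at most $2$, whose edges have positive real weights summing to $\lambda$ at every source and to $1$ at every sink.*

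*Proof.* Write $(d,e)=h(d_0,e_0)$ with $d_0,e_0$ coprime, and use induction on $h$.

For $h=1$, cut $[0,e_0]$ in two ways: into $d_0$ intervals of length $\lambda$, the sources, and into $e_0$ intervals of length $1$, the sinks. By coprimality, the two subdivisions share no interior cut point. So their common refinement has $d_0+e_0-1$ pieces. Regard each piece as an edge joining the source and the sink that contain it, with its length as weight. Consecutive pieces share a vertex, so the graph is connected, and hence is a tree $S$. The weight sums are correct. The degree bounds hold because a source contains at most $m-1$ integers and a sink contains at most one multiple of $\lambda$.

In $S$, the sink $w_0=[0,1]$ is a leaf. It is joined with weight $1$ to the source $v_0=[0,\lambda]$, whose degree is $\lceil\lambda\rceil\le m-1$.

For $h>1$, take a tree $T$ for $(h-1)(d_0,e_0)$ and a disjoint copy of $S$. All weights in $T$ are at most $1$, and $\lambda$ is not an integer. So some edge of $T$, from a source $v$ to a sink $w$, has weight $x<1$. Replace the two edges $vw$ and $v_0w_0$ by the weighted path
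$$v\ \xrightarrow{\ x\ }\ w_0\ \xleftarrow{\ 1-x\ }\ v_0\ \xrightarrow{\ x\ }\ w.$$
This subdivides an edge of $T$ and attaches the rest of $S$ at $v_0$, so the result is a tree. All weight sums are unchanged. Only the degrees of $v_0$ and $w_0$ change, each increasing by one, so the degree bounds still hold. ∎

**Lemma 5.** *There is a stable pivoted tree module of dimension $(d,e)$.*

*Proof.* Take the tree of Lemma 4.

*Colour the edges.* Choose a root vertex. Every source has degree at least $2$, since $\lambda>1$, and so has a child. Give colour $m$ to one edge from each source to a child. These edges form a matching. The remaining edges form a forest in which sources have degree at most $m-1$ and sinks have degree at most $2\le m-1$. Working away from the root, colour them greedily with $1,\dots,m-1$ so that adjacent edges get different colours.

Let $V$ and $W$ have the sources and the sinks as bases. For a source $v$, put $X_iv=w$ if $vw$ is an edge of colour $i$, and put $X_iv=0$ if $v$ has no edge of that colour. The coefficient quiver is our tree, and $X_m=\binom{I_d}{0}$ for a suitable numbering of the sinks. It remains to prove stability, which implies indecomposability.

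*Order the vertices.* We place the sources at distinct points of a horizontal line, and the sinks at distinct points of a parallel line, so that edges of the same colour are disjoint segments. To do this, build the tree one leaf at a time. Suppose a new leaf is to be joined to a vertex $y$ by an edge of colour $i$. The segments of colour $i$ already drawn are disjoint and miss $y$. They cut the strip between the two lines into convex regions. Put the leaf at an unused point of the line opposite $y$, in the region containing $y$.

The *leader* of a nonzero vector of $V$ or $W$ is the rightmost basis vector occurring in it. Because edges of one colour do not cross, we have:

$(*)$ If $u\in V$ has leader $v$, and $vw$ is an edge of colour $i$, then $X_iu$ has leader $w$.

*Count the weights.* Let $(U,Z)$ be a nonzero proper submodule. Let $A$ and $B$ be the sets of leaders of the nonzero vectors of $U$ and $Z$. By Gaussian elimination, $|A|=\dim U$ and $|B|=\dim Z$. By $(*)$, every edge meeting $A$ also meets $B$.

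The set $A\cup B$ is a nonempty proper subset of the vertices of a connected graph, so some edge has exactly one end in it. Such an edge must meet $B$ and not $A$. Since all weights are positive,
$$\lambda|A|=\text{total weight of the edges meeting }A\ <\ \text{total weight of the edges meeting }B=|B|.$$
This says that $e\dim U<d\dim Z$. ∎

**Lemma 6.** *If a pivoted tree module $X$ is stable, then so is $RX$.*

*Proof.* Let $X$ have dimension $(d,e)$, and let $(Z,N)$ be a nonzero proper submodule of $RX$. We must show that $(me-d)\dim Z<e\dim N$. This is clear if $Z=0$. Also $Z\ne W$, since the images of the $Y_i$ span $W^m/\phi V$.

So let $0\ne Z\ne W$, and put $U=\phi^{-1}(Z^m)$. Then $(U,Z)$ is a nonzero proper submodule of $X$. The space $N$ contains the image of $Z^m$, which has dimension $m\dim Z-\dim U$. Stability of $X$ gives
$$e\dim N\ \ge\ me\dim Z-e\dim U\ >\ (me-d)\dim Z.\qquad∎$$

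**Proof of part 2.** Permuting the maps $X_i$ preserves stability, and so does $R$ by Lemma 6. It is therefore enough to choose the module $X$ of dimension $(a,b)$ in the proof of part 1 to be stable.

- If $a=0$, it is simple, hence stable.
- If $a=1$, use Lemma 3. The images of the $X_i$ span $W$, so every proper submodule has $U=0$. Hence the module is stable.
- If $a\ge2$, the hypothesis of part 2 implies that $b/a$ is not an integer. Use Lemma 5. ∎

**Remark.** Exceptions are needed on both sides of the diagonal. For $n\ge2$ and $k\ge1$, there is no stable tree module of dimension $(n,kn)$, and so, by transposition, none of dimension $(kn,n)$.

To see this, root the coefficient tree at a source, and let $v$ be a source farthest from the root. Its children, say $s$ of them, are leaves. The vector $v$ and its neighbours span a submodule of dimension $(1,s+1)$, so stability forces $s\ge k$. The basis vectors other than $v$ and its children span a submodule of dimension $(n-1,kn-s)$, so stability forces $s<k$. This is a contradiction. Like Weist's theorem, ours does not assert that the exceptions with $l\ge1$ are all necessary.
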